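\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\om{\omega}
\def\bS{\mathbf{\Sigma}}
\def\bP{\mathbf{\Pi}}
\def\bD{\mathbf{\Delta}}
\def\C{\mathcal{C}}
\newcommand{\mcone}{^\triangledown_\mathbf{m}}

\title[Martin's conjecture for many-one degrees]{Martin's conjecture for many-one degrees and order-preserving Borel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Borel functions that carry Turing reducibility to many-one reducibility, with no uniformity assumption.
We prove Part I of Martin's conjecture for many-one degrees for them: on a cone, such a function is constant or lies above the Turing jump or its complement.
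We also show that they obey Wadge's lemma against the complete set of every class in the Hausdorff--Kuratowski hierarchy.
Below the jump this gives a full classification: the only such functions are those coming from the Ershov hierarchy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Kihara and Montalb\'an \cite{KM} showed that the uniformly degree-invariant functions from Turing to many-one degrees are ordered, on a cone, exactly like the Wadge degrees.
We show that much of this picture holds without uniformity when the functions are Borel and order preserving.

Their theorem explains why the many-one degrees met in practice are so few and so well organized.
A natural degree relativizes, and so it defines a function on the Turing degrees.
The explanation also assumes that an index for the many-one reduction can be found from an index for the Turing reduction.
Martin's conjecture predicts that assumptions of this kind are unnecessary, and that definability is enough.

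\begin{definition}
A function $f\colon 2^\om\to 2^\om$ is {\em order preserving} if $X\leq_T Y$ implies $f(X)\leq_m f(Y)$.
It is {\em invariant} if $X\equiv_T Y$ implies $f(X)\equiv_m f(Y)$.

We write $A\leq^C_m B$ if $A=B\circ a$ for some total $C$-computable $a\colon\om\to\om$.
As in \cite{KM}, $f\leq\mcone g$ means that there is a $C$ such that $f(X)\leq_m^C g(X)$ for all $X\geq_T C$.
\end{definition}

Let $J(X)=X'$, and let $\overline{g}(X)$ be the complement of $g(X)$.
Day and Marks \cite[Conjectures 2.1 and 2.2]{DM} formulated Martin's and Steel's conjectures for many-one degrees.
They say that, under AD$+$DC, the following hold for invariant functions.
\begin{enumerate}
\item[I.] If the $m$-degree of $f(X)$ is not constant on a cone, then $J\leq\mcone f$ or $\overline{J}\leq\mcone f$.
\item[II.] For all $f$ and $g$, either $g\leq\mcone f$ or $f\leq\mcone\overline{g}$. Moreover, $\leq\mcone$ is a well-quasi-order.
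\item[III.] Every $f$ is $\equiv\mcone$-equivalent to a uniformly invariant function.
\end{enumerate}

For Turing degrees, Martin's conjecture is known for uniformly invariant functions \cite{Steel,SS}.
For order-preserving functions, Slaman and Steel \cite{SS} proved its second part in the Borel case, and Lutz and Siskind \cite{LS} proved its first part.
For many-one degrees, the only positive result we know of is the uniform one.
There is some reason for caution: Day and Marks showed that a positive answer to an old question of Slaman and Steel would give an invariant Borel counterexample to I, II and III.

Here is our first theorem.

\begin{theorem}\label{thm:partI}
Let $f$ be an order-preserving Borel function.
If the $m$-degree of $f(X)$ is not constant on a cone, then $J\leq\mcone f$ or $\overline{J}\leq\mcone f$.
\end{theorem}

The proofs for Turing degrees do not adapt.
They use the Posner--Robinson theorem, the Solecki dichotomy or coding into perfect sets to extract information from whatever values $f$ happens to take.
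A many-one reduction cannot do this.
For example, every Turing degree contains a left cut in the rationals, and neither $X'$ nor its complement is $\leq^X_m$-reducible to a left cut.
Nor can a many-one reduction take the majority votes behind Steifer's recent theorem \cite{Steifer} on non-uniform Turing-invariant maps.
We will have to control infinitely many reductions at once.

\subsection{The extension to the difference hierarchies}

Theorem \ref{thm:partI} is the bottom case of a result about all Borel levels.
We identify sets with their characteristic functions.
The {\em $n$-th coordinate} of $f\colon 2^\om\to2^\om$ is the set $f_n\subseteq 2^\om$ given by $f_n(X)=f(X)(n)$.

\begin{definition}
Let $1\leq\alpha<\om_1$ and $\xi<\om_1$.
An {\em $(\alpha,\xi)$-rank} is a function $r\colon 2^\om\to\xi+1$ such that $\{r\leq\eta\}\in\bS^0_\alpha$ for every $\eta$.
Let $c\colon\om_1\to2$ take one value on the even ordinals and the other value on the odd ordinals.
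We put
\[
\Gamma(\alpha,\xi,c)=\{c\circ r: r\text{ is an $(\alpha,\xi)$-rank}\}.
\]
This class has {\em level} $\alpha$ and {\em length} $\xi$, and its {\em dual} is $\check\Gamma=\Gamma(\alpha,\xi,1-c)$.
We call it a {\em difference class} if $\xi\geq1$.
\end{definition}

The difference classes are the usual classes $D_\xi(\bS^0_\alpha)$ and their duals (see \cite[Section 22.E]{Kechris}).
Length $1$ gives $\bS^0_\alpha$ and $\bP^0_\alpha$, and length $0$ gives $\{\emptyset\}$ and $\{2^\om\}$.
A difference class of level $\alpha$ is closed under continuous preimages, lies between $\bD^0_\alpha$ and $\bD^0_{\alpha+1}$, and contains all the shorter classes of level $\alpha$.
By the Hausdorff--Kuratowski theorem, the classes of level $\alpha$ exhaust $\bD^0_{\alpha+1}$.

Let $J_\Gamma$ be the uniformly order-preserving function that \cite{KM} assigns to the complete Wadge degree of a difference class $\Gamma$.
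Up to $\equiv\mcone$, we have $J_{\check\Gamma}=\overline{J_\Gamma}$ and $J_{\bS^0_n}(X)=X^{(n)}$, and the classes of level $1$ give the complete sets of the Ershov hierarchy relative to $X$.
For a nonempty countable family $\C$ of difference classes, let $J_\C=\bigoplus_{\Gamma\in\C}J_\Gamma$.

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $f$ be an order-preserving Borel function.
For every difference class $\Gamma$, exactly one of
\[
J_\Gamma\leq\mcone f\qquad\text{and}\qquad f\leq\mcone J_{\check\Gamma}
\]
holds.
If the first holds for every $\Gamma$ in a nonempty countable family $\C$, then $J_\C\leq\mcone f$.
\end{theorem}

Thus the dichotomy in II holds whenever $g$ is complete for a difference class.
The last sentence says that uniform joins, such as $X^{(\om)}$, remain least upper bounds when non-uniform functions are allowed.
Below the jump we get all of I, II and III.

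\begin{theorem}\label{thm:ershov}
Let $f$ be an order-preserving Borel function with $f(X)\leq_T X'$ on a cone.
Then the $m$-degree of $f(X)$ is constant on a cone, or $f\equiv\mcone J_\C$ for a countable family $\C$ of difference classes of level $1$.
In particular, $f$ is $\equiv\mcone$-equivalent to a uniformly order-preserving function.
\end{theorem}

By \cite{KM}, the $\equiv\mcone$-degrees of these functions are therefore isomorphic to the Wadge degrees of $\bD^0_2$ subsets of $\om^\om$.

Here are some immediate consequences.
Post's problem for many-one degrees has no order-preserving solution: if $X\mapsto W_e^X$ is order preserving and its $m$-degree is not constant on a cone, then it is $\equiv\mcone$-equivalent to the jump.
An order-preserving $\Sigma^0_n$ operator is either $\Delta^0_n$ in $X$ on a cone or $\equiv\mcone$-equivalent to $X\mapsto X^{(n)}$.
Finally, passing to truth-table cylinders turns Theorem \ref{thm:partI} into a theorem on Borel functions $g$ that carry $\leq_T$ to $\leq_{tt}$.
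On a cone, either the $tt$-degree of $g(X)$ is constant, or $X'$ is $tt$-reducible to $g(X)$ relative to a fixed oracle.

\subsection{Background facts}

We need only the following about the functions $J_\C$.

\begin{fact}[\cite{KM}]\label{fact:J}
Every coordinate of $J_\C$ belongs to $\bigcup\C$.
If every coordinate of $g$ belongs to $\bigcup\C$, then $g\leq\mcone J_\C$.
Moreover, $J_\Gamma\not\leq\mcone J_{\check\Gamma}$.
\end{fact}

To see this, recall from \cite[Section 3]{KM} that $J_\Gamma(X)(e)=\mathcal{A}(\mathrm{PRec}_e(C\oplus X))$, where $\mathcal{A}$ is $\Gamma$-complete, $C$ is a fixed oracle, and $\mathrm{PRec}_e$ is the $e$-th primitive recursive functional.
Every set in $\Gamma$ is Lipschitz reducible to $\mathcal{A}$.
If $D$ codes such reductions for all the coordinates of $g$, then $g(X)\leq^D_m J_\C(D\oplus X)$, and $J_\C$ is order preserving.
The last assertion follows from the main theorem of \cite{KM}, since $\mathcal{A}$ is not self-dual.

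A set of reals is {\em cofinal} if it meets every Turing cone.
A countable union of non-cofinal sets is not cofinal.
We call a continuous map $T\colon2^\om\to2^\om$ {\em pointed} if there is a $C$ with $T(X)\equiv_T X\oplus C$ for all $X$.
Pointed maps are closed under composition.
Martin's pointed tree lemma (see \cite[Lemma 3.5]{MSS}) gives the next fact.

\begin{fact}\label{fact:martin}
Every cofinal Borel set contains the range of a pointed map.
\end{fact}

We also use three results of effective descriptive set theory, all of which relativize.
For (1) and (3) see \cite{Gao,HMS}.
Part (2) is Louveau's separation theorem \cite{Louveau}.

\begin{fact}\label{fact:eff}\
\begin{enumerate}
\item The set $\Omega=\{X:\om_1^X=\om_1^{CK}\}$ is $\Sigma^1_1$ and meets every nonempty $\Sigma^1_1$ set.
Its $\Sigma^1_1$ subsets form a basis for a Polish topology on $\Omega$, the Gandy--Harrington topology, which refines the usual one.
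\item Let $1\leq\gamma<\om_1^{CK}$, and let $P$ and $Q$ be $\Sigma^1_1$.
If some $\bP^0_\gamma$ set contains $P$ and is disjoint from $Q$, then some $\bP^0_\gamma$ set with a $\Delta^1_1$ code does so.
\item Let $\Phi$ be a family of $\Sigma^1_1$ sets whose set of indices is $\Pi^1_1$.
Then every member of $\Phi$ is contained in a $\Delta^1_1$ member of $\Phi$, and $\bigcup\Phi$ is $\Pi^1_1$.
\end{enumerate}
\end{fact}

\subsection{The assumptions}

We work in ZFC and use only Borel determinacy.
We do not prove the conjectures of Day and Marks in full.
Our arguments need both that $f$ is Borel and that it is order preserving.
Even for such $f$, we do not prove II and III in general.
At levels $\alpha\geq2$ there are many Wadge classes strictly between consecutive difference classes, and Theorem \ref{thm:main} locates $f$ only up to these gaps.

\section{The Plan}\label{sec:plan}

Upper bounds are the easy part.
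Let us say that $f$ {\em is $\Lambda$ on $P$} if each coordinate of $f$ agrees on $P$ with a set in the class $\Lambda$.

\begin{lemma}\label{lem:upper}
Let $f$ be an order-preserving Borel function.
\begin{enumerate}
\item If $T$ is pointed, then $f\circ T$ is order preserving and $f\circ T\equiv\mcone f$.
\item If $f$ is $\bigcup\C$ on a cofinal Borel set, then $f\leq\mcone J_\C$.
\item If $f\leq\mcone J_\Gamma$ and $f\leq\mcone J_\Lambda$, then for some pointed $T$ all coordinates of $f\circ T$ are in $\Gamma\cap\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $T$ preserves $\leq_T$ and $T(X)\equiv_T X$ on a cone.

For (2), take a pointed $T$ with range in the given set.
The coordinates of $f\circ T$ are in $\bigcup\C$, so Fact \ref{fact:J} applies.

For (3), let $C$ witness both reductions.
For total $C$-computable $a$ and $b$, consider the Borel set of all $X$ with $f(X)=J_\Gamma(X)\circ a=J_\Lambda(X)\circ b$.
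These countably many sets cover a cone, so one of them is cofinal.
Take $T$ with range in it.
\end{proof}

The theorems follow from two propositions.
The first gives the lower bounds.

\begin{proposition}\label{prop:lower}
Let $f$ be order preserving, with all its coordinates in $\bD^0_\beta$.
For $j\in\om$, let $\Gamma_j=\Gamma(\alpha_j,\xi_j,c_j)$ be a difference class such that $f$ is not $\check\Gamma_j$ on any cofinal Borel set.
Suppose that either
\begin{enumerate}
\item[(a)] $\beta=\alpha+1$ and $\alpha_j=\alpha$ for all $j$, or
\item[(b)] $\alpha_0<\alpha_1<\cdots$ and $\beta=\sup_j\alpha_j$.
\end{enumerate}
Then $g\leq\mcone f$ for every $g$ such that $g_j\in\Gamma_j$ for all $j$.
\end{proposition}

The second deals with the self-dual degrees.
A set is {\em locally in $\Lambda$} if every point of $2^\om$ has a neighborhood on which the set agrees with a member of $\Lambda$.

\begin{proposition}\label{prop:local}
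Let $f$ be an order-preserving Borel function, and let $\Gamma$ have level $1$ and length $\xi\geq0$.
If every coordinate of $f$ is locally in $\Gamma\cup\check\Gamma$, then $f$ is $\Gamma\cup\check\Gamma$ on a cofinal Borel set.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two alternatives exclude each other by Fact \ref{fact:J}.
So it is enough to show that if $f\not\leq\mcone J_{\check\Gamma}$ for all $\Gamma\in\C$, then $J_\C\leq\mcone f$.

Let $\beta\geq1$ be least such that, for some pointed $T$, all coordinates of $f\circ T$ are $\bD^0_\beta$.
Replace $f$ by $f\circ T$; this does not change $\beta$.
Choose $\Gamma_j\in\C$ containing the $j$-th coordinate of $J_\C$.
The level of $\Gamma_j$ is less than $\beta$, since otherwise $\bD^0_\beta\subseteq\check\Gamma_j$ and $f\leq\mcone J_{\check\Gamma_j}$.
We now enlarge the classes $\Gamma_j$, keeping $f\not\leq\mcone J_{\check\Gamma_j}$.

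Suppose that $\beta=\alpha+1$.
By Lemma \ref{lem:upper}(3) and the minimality of $\beta$, there is a $\Lambda\in\{\bS^0_\alpha,\bP^0_\alpha\}$ with $f\not\leq\mcone J_{\check\Lambda}$.
Replace each $\Gamma_j$ of level less than $\alpha$ by $\Lambda$.

Suppose that $\beta$ is a limit.
Choose $\alpha_0<\alpha_1<\cdots$ cofinal in $\beta$, with $\alpha_j$ above the level of $\Gamma_j$, and replace $\Gamma_j$ by $\bS^0_{\alpha_j}$.
Again $f\not\leq\mcone J_{\check\Gamma_j}$ by Lemma \ref{lem:upper}(3) and minimality.

In both cases, Lemma \ref{lem:upper}(2) shows that Proposition \ref{prop:lower} applies with $g=J_\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partI}]
Suppose that neither $J$ nor $\overline J$ is below $f$.
By Theorem \ref{thm:main}, $f$ is below both.
By Lemma \ref{lem:upper}, we may assume that its coordinates are clopen.
Proposition \ref{prop:local} with $\xi=0$ gives a cofinal Borel set on which $f$ is constant.
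By Fact \ref{fact:martin}, this set meets every Turing degree in a cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ershov}]
A single index computes $f(X)$ from $X'$ on a cofinal Borel set.
After composing with a pointed map, we may thus assume that the coordinates of $f$ are $\bD^0_2$.
They then all lie in one difference class of level $1$.
Let $\Gamma=\Gamma(1,\xi,c)$ be a difference class of least length with $f\leq\mcone J_\Gamma$.
If $f\not\leq\mcone J_{\check\Gamma}$, then $f\equiv\mcone J_\Gamma$ by Theorem \ref{thm:main}.

Otherwise, we may assume that all coordinates of $f$ are in $\Gamma\cap\check\Gamma$.
If $\xi=1$, the previous proof shows that the $m$-degree of $f(X)$ is constant on a cone.
So let $\xi>1$, and let $\C$ consist of the difference classes of level $1$ and length less than $\xi$.
Theorem \ref{thm:main} gives $J_\C\leq\mcone f$.

For the converse, write a coordinate as $f_n=c\circ r=(1-c)\circ r'$.
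At any point $X$ we have $r(X)\neq r'(X)$, so one of them, say $\eta=r(X)$, is less than $\xi$.
On the open set $\{r\leq\eta\}$, $f_n$ agrees with $c\circ\min(r,\eta)$.
Hence $f_n$ is locally in $\bigcup\C$.
If $\xi$ is a limit, compactness gives a finite clopen partition of $2^\om$ and one class in $\C$ that works on each piece.
Gluing the ranks, we get $f_n\in\bigcup\C$.
If $\xi=\eta+1$, then $\bigcup\C$ is the union of the two classes of length $\eta$, and we apply Proposition \ref{prop:local}.
Either way, $f\leq\mcone J_\C$ by Lemma \ref{lem:upper}(2).
\end{proof}

Let us outline the proof of Proposition \ref{prop:lower}.
We view a real as a sequence of columns, and we want column $j$ to answer the $j$-th question.
To reach column $j$ we drop the first column $j$ times.
The index for each step depends only on the columns that remain.
This lets us fix all the indices by Baire category while leaving a hard coordinate in each column (Sections \ref{sec:hard} and \ref{sec:fix}).
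The indices are then correct for generic reals, but a reduction cannot be expected to produce generic reals.
A game reduces the problem to finding a single fixed point (Section \ref{sec:game}).
We build it by changing conditions in a way that sets of low Borel complexity cannot detect (Section \ref{sec:proof}).
Proposition \ref{prop:local} is proved in Section \ref{sec:selfdual}.

Several ingredients are borrowed.
Iterating a few fixed reductions is a standard device in the uniform case \cite{SS,Bard}.
Bounding an order-preserving function from below by a continuous embedding follows the use of Solecki's dichotomy \cite{Solecki} in \cite{LS}, and Lutz \cite{Lutz} proved dichotomies of that kind by games.
The treatment of tails is modeled on Kechris and Louveau \cite{KL}.
Section \ref{sec:hard} is Hausdorff's derivative carried out in Louveau's topologies \cite{Louveau}, and Lemma \ref{lem:transfer} is a back-and-forth argument in the manner of \cite{AK}.

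\section{Hard coordinates}\label{sec:hard}

From now on we work relative to a real in which $f$ is $\Delta^1_1$ and the given ordinals and classes are uniformly computable.

For a $\Sigma^1_1$ set $P$ and a computable $\gamma\geq1$, let $[P]_\gamma$ be the intersection of all $\bP^0_\gamma$ sets that contain $P$ and have a $\Delta^1_1$ code.
This is a $\bP^0_\gamma$ set containing $P$.
It is also $\Sigma^1_1$, uniformly in $P$ and $\gamma$, because $\Pi^1_1$ is closed under existential quantification over $\Delta^1_1$ reals.
Note that $[\emptyset]_\gamma=\emptyset$, and that $[P]_1$ is the closure of $P$ in $2^\om$.

\begin{lemma}\label{lem:bf}
Let $P$ and $Q$ be $\Sigma^1_1$, with $\emptyset\neq Q\subseteq[P]_\gamma$.
If $1\leq\delta<\gamma$, then $P\cap[Q]_\delta\neq\emptyset$.
\end{lemma}

\begin{proof}
Otherwise the complement of $[Q]_\delta$ is a $\bP^0_\gamma$ set that contains $P$ and is disjoint from $Q$.
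By Fact \ref{fact:eff}(2), $[P]_\gamma$ is then disjoint from $Q$.
\end{proof}

\begin{definition}
Let $\Gamma=\Gamma(\alpha,\xi,c)$, let $n\in\om$, and let $P$ be $\Sigma^1_1$.
For $\eta\leq\xi$, define
\[
P^\eta=\{X\in P: f_n(X)=c(\eta)\}\cap\bigcap_{\zeta<\eta}[P^\zeta]_\alpha .
\]
We say that $n$ is {\em $\Gamma$-hard on $P$} if $P^\xi\neq\emptyset$.
\end{definition}

By effective transfinite recursion, the sets $P^\eta$ are $\Sigma^1_1$ uniformly in all the data.
So hardness is a $\Sigma^1_1$ property of $n$ and an index for $P$.
If $n$ is $\Gamma$-hard on $P$, then every $P^\eta$ is nonempty.

\begin{lemma}\label{lem:nothard}
If $n$ is not $\Gamma$-hard on $P$, then $f_n$ agrees on $P$ with a set in $\check\Gamma$.
\end{lemma}

\begin{proof}
Let $r(X)$ be the least $\eta\leq\xi$ with $X\notin[P^\eta]_\alpha$.
It exists because $P^\xi=\emptyset$, and $r$ is an $(\alpha,\xi)$-rank.
If $X\in P$ and $r(X)=\eta$, then $X\in[P^\zeta]_\alpha$ for all $\zeta<\eta$, while $X\notin P^\eta$.
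Thus $f_n(X)=1-c(\eta)$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\Phi$ be a family of $\Sigma^1_1$ sets with a $\Pi^1_1$ set of indices and with no cofinal $\Delta^1_1$ member.
Then there is a nonempty $\Sigma^1_1$ set $K\subseteq\Omega$ that has no nonempty subset in $\Phi$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:eff}(3), $\bigcup\Phi$ is $\Pi^1_1$ and is a countable union of non-cofinal sets.
Its complement is therefore a nonempty $\Sigma^1_1$ set.
Intersect it with $\Omega$.
\end{proof}

\section{Fixing the reductions}\label{sec:fix}

In Sections \ref{sec:fix}--\ref{sec:proof} we assume the hypotheses of Proposition \ref{prop:lower}.
Let $\Phi$ consist of the $\Sigma^1_1$ sets $P$ for which there is a $j$ such that no $n$ is $\Gamma_j$-hard on $P$.
By Lemmas \ref{lem:nothard} and \ref{lem:kernel}, there is a nonempty $\Sigma^1_1$ set $K\subseteq\Omega$ with the following property.
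\begin{quote}
For every $j$ and every nonempty $\Sigma^1_1$ set $P\subseteq K$, some $n$ is $\Gamma_j$-hard on $P$.
\end{quote}

We identify $X\in2^\om$ with its sequence of columns $(X^{[0]},X^{[1]},\dots)$, and we write $X^{\geq j}$ for $(X^{[j]},X^{[j+1]},\dots)$.
Give $K$ the Gandy--Harrington topology and $K^\om$ the product topology.
This is a Polish space in which Borel subsets of $2^\om$ have the Baire property.
A {\em box} is a product of nonempty $\Sigma^1_1$ subsets of $K$, all but finitely many equal to $K$.
The boxes form a countable basis.

For total computable $a$ and $b$, consider the Borel set
\[
W(a,b)=\{X: f(X^{[0]})=f(X)\circ a\ \text{ and }\ f(X^{\geq1})=f(X)\circ b\}.
\]
Since $f$ is order preserving, these sets cover $2^\om$.
So every box contains a box in which some $W(a,b)$ is comeager.
Let $G$ be the set of $X\in K^\om$ such that, for all $j,a,b$ and every box $O$ in which $W(a,b)$ is comeager,
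\[
X^{\geq j}\in O\ \Longrightarrow\ X^{\geq j}\in W(a,b).
\]
The maps $X\mapsto X^{\geq j}$ are continuous and open, so $G$ is comeager.
Fix dense open sets $D_i\subseteq K^\om$ with $\bigcap_iD_i\subseteq G$.

We now choose, for each $j$, computable functions $a_j,b_j$, a $\Sigma^1_1$ set $H_j\subseteq K$, and a number $n_j$ that is $\Gamma_j$-hard on $H_j$.
We write $H_j^\eta$ for the sets derived from $H_j$ using $\Gamma_j$ and $n_j$, and we put $V_j=H_j^{\xi_j}$.

List all tuples $(i,P_0,\dots,P_{k-1})$, where the $P_l$ are nonempty $\Sigma^1_1$ subsets of $K$, in such a way that the $j$-th tuple has $k\leq j$.
At stage $j$ we have a box $O$, which we think of as a constraint on $X^{\geq j}$.
Initially $O=K^\om$.
The stage has three steps.
\begin{enumerate}
\item Let $(i,P_0,\dots,P_{k-1})$ be the $j$-th tuple.
Choose a box $Q_0\times\dots\times Q_{j-1}\times O'$ contained in
\[
D_i\cap(P_0\times\dots\times P_{k-1}\times V_k\times\dots\times V_{j-1}\times O).
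\]
\item Choose a box $O''\subseteq O'$ and $a_j,b_j$ such that $W(a_j,b_j)$ is comeager in $O''$.
\item Write $O''=H_j\times O'''$, choose an $n_j$ that is $\Gamma_j$-hard on $H_j$, and pass $O'''$ to the next stage.
\end{enumerate}
Later stages only shrink the boxes, so $\prod_{l\geq j}H_l$ is contained in the box $O''$ of stage $j$.
Define $\rho\colon\om\to\om$ by
\[
\rho(j)=(b_0\circ b_1\circ\dots\circ b_{j-1}\circ a_j)(n_j).
\]

\begin{definition}
A {\em condition} is a product $p=\prod_jp_j$ of nonempty $\Sigma^1_1$ sets $p_j\subseteq H_j$ such that $p_j=V_j$ for all but finitely many $j$.
We regard $p$ as a subspace of $K^\om$.
For a Borel set $A\subseteq2^\om$, we say that $p$ {\em forces} $A$, and write $p\Vdash A$, if $A\cap p$ is comeager in $p$.
\end{definition}

A condition may be nowhere dense in $K^\om$, but it is a Polish space, and the conditions contained in it form a basis for its topology.
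So the usual rules apply.
If $q\subseteq p$ and $p\Vdash A$, then $q\Vdash A$.
If no $q\subseteq p$ forces $A$, then $p$ forces the complement of $A$.
If $p$ forces a countable union of Borel sets, then some $q\subseteq p$ forces one of them.

\begin{lemma}\label{lem:value}
If $p$ is a condition and $p_j\subseteq H_j^\eta$, then $p\Vdash\{f_{\rho(j)}=c_j(\eta)\}$.
\end{lemma}

\begin{proof}
We first show that each $D_i$ meets each condition $q$.
Take $k$ such that $q_l=V_l$ for all $l\geq k$, and let $s$ be the stage that treats $(i,q_0,\dots,q_{k-1})$.
With the sets chosen at that stage,
\[
Q_0\times\dots\times Q_{s-1}\times\prod_{l\geq s}V_l\subseteq D_i\cap q.
\]
It follows that each $D_i\cap p$ is dense and open in $p$.
Hence $G\cap p$ is comeager in $p$.

Let $X\in G\cap p$.
Then $X^{\geq l}\in W(a_l,b_l)$ for every $l$, and so
\[
f(X^{[j]})=f(X)\circ b_0\circ\dots\circ b_{j-1}\circ a_j .
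\]
Therefore $f_{\rho(j)}(X)=f_{n_j}(X^{[j]})=c_j(\eta)$.
\end{proof}

\section{The Game and the Fixed-Point Lemma}\label{sec:game}

The function $\rho$ will be our many-one reduction.
What we need from it is the following.

\begin{lemma}[Fixed-point lemma]\label{lem:fixed}
For every sequence of sets $S_j\in\Gamma_j$, there is an $X\in2^\om$ such that $f_{\rho(j)}(X)=S_j(X)$ for all $j$.
\end{lemma}

The sets $S_j$ are chosen after $\rho$, and their codes may be arbitrary reals.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Consider the game in which Players I and II alternately play the bits of reals $Y$ and $X$, respectively, and II wins if
\[
g(Y)=f(X)\circ\rho.
\]
The game is Borel, and hence determined.
A strategy for I gives a continuous map $\sigma\colon X\mapsto Y$.
The sets $S_j=g_j\circ\sigma$ belong to $\Gamma_j$, and II defeats $\sigma$ by playing the real given by Lemma \ref{lem:fixed}.
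So II has a winning strategy $\tau$.

Let $C=\tau\oplus\rho$ and $Y\geq_T C$, and let $X$ be the answer of $\tau$ to $Y$.
Then $X\leq_T Y$.
Since $f$ is order preserving, $g(Y)\leq^C_m f(X)\leq_m f(Y)$.
\end{proof}

\section{The proof of the fixed-point lemma}\label{sec:proof}

Write $S_j=c_j\circ r_j$, where $r_j$ is an $(\alpha_j,\xi_j)$-rank.
Column $j$ will start in $V_j=H_j^{\xi_j}$, and we will move it to $H_j^\zeta$ when we learn that $r_j\leq\zeta$.
The new condition is typically disjoint from the old one, so we must see what such a move preserves.

\subsection{Switching a column}

For conditions $p$ and $q$, write $q\preceq_\gamma p$ if $q_j\subseteq[p_j]_\gamma$ for all $j$.

\begin{lemma}\label{lem:transfer}
Let $\gamma\geq1$ be computable and let $A\in\bP^0_\gamma$.
If $p\Vdash A$ and $q\preceq_\gamma p$, then $q\Vdash A$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$.
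If $\gamma=1$, then $A\cap p$ is closed and dense in $p$, so $p\subseteq A$.
The closure of $p$ in $2^\om$ is $\prod_j[p_j]_1$, so $q\subseteq A$.

Let $\gamma>1$, and suppose that $q$ does not force $A$.
The complement of $A$ is a countable union of sets in $\bigcup_{1\leq\delta<\gamma}\bP^0_\delta$.
So some $q'\subseteq q$ forces a set $B\in\bP^0_\delta$ that is disjoint from $A$, where $1\leq\delta<\gamma$.
Put $p'_j=p_j\cap[q'_j]_\delta$.
These sets are $\Sigma^1_1$, and they are nonempty by Lemma \ref{lem:bf}.
For almost all $j$ we have $p_j=q'_j=V_j$, and then $p'_j=V_j$.
Thus $p'$ is a condition, $p'\subseteq p$, and $p'\preceq_\delta q'$.
By induction $p'\Vdash B$, which contradicts $p\Vdash A$.
\end{proof}

\begin{lemma}\label{lem:switch}
Suppose that $p_j\subseteq H_j^\eta$, that $\zeta<\eta$, and that $p$ forces a set $A\in\bS^0_{\alpha_j}$.
Then $A$ is forced by a condition $q$ with $q_j\subseteq H_j^\zeta$ and $q_l\subseteq p_l$ for all $l\neq j$.
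\end{lemma}

\begin{proof}
Let $p'$ be obtained from $p$ by replacing $p_j$ with $H_j^\zeta$.
Since $H_j^\eta\subseteq[H_j^\zeta]_{\alpha_j}$, we have $p\preceq_{\alpha_j}p'$.
By Lemma \ref{lem:transfer}, $p'$ does not force the complement of $A$.
So some $q\subseteq p'$ forces $A$.
\end{proof}

\subsection{Promises}

Our conditions will not form a decreasing sequence, so we cannot get $X$ by intersecting them.
We use a Henkin construction instead.

Let $\bS^0_0=\bP^0_0$ be the class of clopen sets.
The {\em height} of a Borel set is the least $\gamma$ such that it belongs to $\bS^0_\gamma\cup\bP^0_\gamma$.
A set of positive height is a countable union or a countable intersection of sets of smaller height.
Fix one such presentation for each set.
We call the set a {\em union} or an {\em intersection} accordingly, and we call the sets in the presentation its {\em components}.
The components of a $\bS^0_\alpha$ set are again $\bS^0_\alpha$.

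\begin{lemma}\label{lem:promises}
Let $\mathcal{P}$ be a family of Borel sets with the finite intersection property.
Suppose that $\mathcal{P}$ contains some component of each of its unions, and every component of each of its intersections.
Then $\bigcap\mathcal{P}\neq\emptyset$.
\end{lemma}

\begin{proof}
By compactness, some $X$ belongs to all the clopen members of $\mathcal{P}$.
By induction on height, it belongs to all the members.
\end{proof}

At each stage of the constructions below, we have a current condition and finitely many Borel sets, the {\em promises}, all forced by that condition.
Promises are never withdrawn, so they have the finite intersection property.
Each promise creates {\em routine tasks}.
For a union, the task is to shrink the current condition so that it forces a component, and to promise that component.
For an intersection, there is one task for each component, which is to promise it.
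If every routine task is eventually carried out, Lemma \ref{lem:promises} gives a real that belongs to all the promises.

\subsection{The case when $\beta$ is a successor}

Assume (a), so that $\beta=\alpha+1$ and every $\Gamma_j$ has level $\alpha$.
For $j\in\om$, $\zeta<\xi_j$ and $v\in2$, write
\[
\{r_j\leq\zeta\}=\bigcup_kA_{j,\zeta,k}\qquad\text{and}\qquad\{f_{\rho(j)}=v\}=\bigcap_kB_{j,v,k},
\]
with $A_{j,\zeta,k}\in\bD^0_\alpha$ and $B_{j,v,k}\in\bS^0_\alpha$.
The second presentation exists because the coordinates of $f$ are $\bD^0_{\alpha+1}$.

All promises will be $\bS^0_\alpha$.
Along with the current condition $p$, we keep ordinals $\eta_j\leq\xi_j$ such that $p_j\subseteq H_j^{\eta_j}$.
We start with $p=\prod_jV_j$, with $\eta_j=\xi_j$, and with no promises.
At each stage we carry out one task.
Besides the routine tasks there are two kinds, and we schedule each task of these two kinds infinitely often.

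\medskip\noindent
{\em Task $(j,\zeta,k)$.}
Shrink $p$ so that it forces $A_{j,\zeta,k}$ or its complement, and promise the set that is forced.
If this set is $A_{j,\zeta,k}$ and $\zeta<\eta_j$, apply Lemma \ref{lem:switch} to the intersection of all the promises.
Take the resulting condition as the new $p$, and set $\eta_j=\zeta$.

\medskip\noindent
{\em Task $(j,k)$.}
Promise $B_{j,v,k}$, where $v=c_j(\eta_j)$.
By Lemma \ref{lem:value}, $p$ forces this set.

\medskip
Let $X$ belong to all the promises, and fix $j$.
The ordinal $\eta_j$ never increases, so it has a final value $\eta$.
Each task $(j,k)$ is carried out after this value is reached.
Hence $f_{\rho(j)}(X)=c_j(\eta)$.

It remains to see that $r_j(X)=\eta$.
Either $\eta=\xi_j$ or some $A_{j,\eta,k}$ was promised, so $r_j(X)\leq\eta$.
Suppose that $r_j(X)=\zeta<\eta$, and take $k$ with $X\in A_{j,\zeta,k}$.
Task $(j,\zeta,k)$ did not promise the complement of this set.
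So $\eta_j\leq\zeta$ after that task, a contradiction.
We conclude that $f_{\rho(j)}(X)=c_j(r_j(X))=S_j(X)$.

\subsection{The case when $\beta$ is a limit}

Assume (b).
Now column $j$ can be switched only while the promises are $\bS^0_{\alpha_j}$, so we settle it once and for all at stage $j$.
When stage $j$ begins, all promises will be $\bS^0_{\alpha_j}$, and the current condition will satisfy $p_l\subseteq V_l$ for all $l\geq j$.
We start with $p=\prod_lV_l$ and no promises.

At stage $j$, let $A$ be the intersection of the promises.
Let $\eta_j$ be the least $\eta\leq\xi_j$ for which there is a condition $q$ such that
\[
q_j\subseteq H_j^\eta,\qquad q_l\subseteq p_l\text{ for }l\neq j,\qquad q\Vdash A\cap\{r_j\leq\eta\}.
\]
There is such an ordinal, as $\eta=\xi_j$ and $q=p$ qualify.
Take a $q$ for $\eta_j$.
We claim that $q\Vdash\{r_j=\eta_j\}$.
Otherwise, some $q'\subseteq q$ forces the $\bS^0_{\alpha_j}$ set $A\cap\{r_j\leq\zeta\}$ for some $\zeta<\eta_j$.
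Lemma \ref{lem:switch} then shows that $\zeta$ qualifies, a contradiction.

Make $q$ the current condition and promise $\{r_j=\eta_j\}$, which is a $\bS^0_{\alpha_{j+1}}$ set.
Write
\[
\{f_{\rho(j)}=c_j(\eta_j)\}=\bigcap_kB_{j,k},
\]
where each $B_{j,k}$ has height less than $\beta$.
For each $k$, create the task of promising $B_{j,k}$.
Column $j$ is never switched again, so by Lemma \ref{lem:value} every later condition forces these sets.

We end stage $j$ by carrying out one pending task, if any is {\em eligible}.
A routine task is always eligible, and the task of promising $B_{i,k}$ is eligible if $B_{i,k}\in\bS^0_{\alpha_{j+1}}$.
Tasks receive distinct natural numbers when they are created, and we choose the eligible one with the least number.
All promises are now $\bS^0_{\alpha_{j+1}}$, as required.

Since $\sup_j\alpha_j=\beta$, each task is eligible from some stage on, and so it is eventually carried out.
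Let $X$ belong to all the promises.
Then $r_j(X)=\eta_j$ and $f_{\rho(j)}(X)=c_j(\eta_j)$ for every $j$.
This proves Lemma \ref{lem:fixed}, and with it Proposition \ref{prop:lower} and Theorem \ref{thm:main}.

\section{The self-dual case}\label{sec:selfdual}

Only Proposition \ref{prop:local} is left.
It takes the place of the argument with thin classes in \cite{KM}, which uses uniformity.
The idea is that if a coordinate chooses between $\Gamma$ and $\check\Gamma$ by reading finitely many bits, then we can postpone those bits indefinitely.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Suppose that $f$ is not $\Gamma\cup\check\Gamma$ on any cofinal Borel set.
Let $\Phi$ consist of the $\Sigma^1_1$ sets on which no $n$ is both $\Gamma$-hard and $\check\Gamma$-hard.
By Lemma \ref{lem:nothard}, we can apply Lemma \ref{lem:kernel} to $\Phi$.
Let $K$ be the resulting set, with the Gandy--Harrington topology.

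For $X\in2^\om$ and $d\in\om^\om$, let
\[
X*d=0^{d(0)}\,1\,X(0)\,0^{d(1)}\,1\,X(1)\,0^{d(2)}\,1\,X(2)\cdots.
\]
This operation is continuous, and $X\leq_T X*d$.
So $K\times\om^\om$ is covered by the Borel sets $\{(X,d):f(X)=f(X*d)\circ a\}$, for $a$ total and computable.
Fix an $a$ whose set is comeager in a nonempty basic open set $H\times[s]$, where $s\in\om^{<\om}$.
Shrinking $H$, we may assume that its members all have the same first $|s|$ bits.
There is then a string $t$ such that $X*d$ extends $t\,0^{d(|s|)}$ whenever $X\in H$ and $d\in[s]$.
Choose an $n$ that is both $\Gamma$-hard and $\check\Gamma$-hard on $H$.

The point $t\,0^\om$ has a neighborhood $[t\,0^k]$ on which $f_{a(n)}$ agrees with a set in $\Gamma\cup\check\Gamma$.
By symmetry, say that this set is in $\check\Gamma$, where $\Gamma=\Gamma(1,\xi,c)$.
By the Kuratowski--Ulam theorem, there is a $d$ extending $s^\smallfrown k$ such that $f_n(X)=f_{a(n)}(X*d)$ for comeager many $X\in H$.
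The continuous map $X\mapsto X*d$ sends $H$ into $[t\,0^k]$.
Pulling back along it, we get a $(1,\xi)$-rank $r$ such that
\[
f_n(X)\neq c(r(X))\quad\text{for comeager many }X\in H.
\]

Let $H^\eta$, for $\eta\leq\xi$, be the sets derived from $H$ using $\Gamma$ and $n$.
We show by induction on $\eta$ that $r>\eta$ everywhere on $H^\eta$.
For $\zeta<\eta$, the closed set $\{r>\zeta\}$ contains $H^\zeta$, and hence it contains $H^\eta\subseteq[H^\zeta]_1$.
So $r\geq\eta$ on $H^\eta$.
Now $H^\eta$ is open in $H$, and $f_n=c(\eta)$ on it.
Thus $r\neq\eta$ on a dense subset of $H^\eta$.
Since $\{r>\eta\}$ is closed, it contains $H^\eta$.

For $\eta=\xi$ this is absurd, because $H^\xi\neq\emptyset$ and $r\leq\xi$.
\end{proof}

\begin{thebibliography}{MSS16}

\bibitem[AK00]{AK}
C.~J. Ash and J.~F. Knight, {\em Computable Structures and the Hyperarithmetical Hierarchy}, North-Holland, 2000.

\bibitem[Bar19]{Bard}
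V.~Bard, {\em Uniform Martin's conjecture, locally}, arXiv:1907.10766.

\bibitem[DM20]{DM}
A.~R. Day and A.~S. Marks, {\em On a question of Slaman and Steel}, arXiv:2004.00174.

\bibitem[Gao09]{Gao}
S.~Gao, {\em Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem[HMS88]{HMS}
L.~Harrington, D.~Marker, and S.~Shelah, {\em Borel orderings}, Trans. Amer. Math. Soc. 310 (1988), 293--302.

\bibitem[Kec95]{Kechris}
A.~S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KL97]{KL}
A.~S. Kechris and A.~Louveau, {\em The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. 10 (1997), 215--242.

\bibitem[KM18]{KM}
T.~Kihara and A.~Montalb\'an, {\em The uniform Martin's conjecture for many-one degrees}, Trans. Amer. Math. Soc. 370 (2018), 9025--9044; arXiv:1608.05065.

\bibitem[Lou80]{Louveau}
A.~Louveau, {\em A separation theorem for $\Sigma^1_1$ sets}, Trans. Amer. Math. Soc. 260 (1980), 363--378.

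\bibitem[LS25]{LS}
P.~Lutz and B.~Siskind, {\em Part 1 of Martin's Conjecture for order-preserving and measure-preserving functions}, J. Amer. Math. Soc. 38 (2025), 319--367.

\bibitem[Lut23]{Lutz}
P.~Lutz, {\em The Solecki dichotomy and the Posner--Robinson theorem are almost equivalent}, preprint, 2023.

\bibitem[MSS16]{MSS}
A.~Marks, T.~A. Slaman, and J.~R. Steel, {\em Martin's conjecture, arithmetic equivalence, and countable Borel equivalence relations}, in The Cabal Seminar, Volume III, Cambridge University Press, 2016; arXiv:1109.1875.

\bibitem[Sol98]{Solecki}
S.~Solecki, {\em Decomposing Borel sets and functions and the structure of Baire class 1 functions}, J. Amer. Math. Soc. 11 (1998), 521--550.

\bibitem[SS88]{SS}
T.~A. Slaman and J.~R. Steel, {\em Definable functions on degrees}, in Cabal Seminar 81--85, Lecture Notes in Math. 1333, Springer, 1988, 37--55.

\bibitem[Ste82]{Steel}
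J.~R. Steel, {\em A classification of jump operators}, J. Symbolic Logic 47 (1982), 347--358.

\bibitem[Ste26]{Steifer}
T.~Steifer, {\em On the nonuniversality of Turing equivalence}, arXiv:2612.13960.

\end{thebibliography}

\end{document}
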